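\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{restated}{Theorem 1}

\newcommand{\sm}{\smallsetminus}
\newcommand{\sub}{\subseteq}
\newcommand{\es}{\emptyset}
\newcommand{\mfb}{M_{\rm FB}}
\newcommand{\mc}{M_{\rm C}}
\newcommand{\GG}{\|G\|}
\newcommand{\claim}[2]{\begin{equation}\label{#1}
  \begin{minipage}[c]{0.85\textwidth}\em #2\end{minipage}\end{equation}}

\title{Circles and finite bonds in infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Bruhn and Diestel showed that the dual of the finite-bond matroid of a connected graph can be described topologically. Its circuits are given by the circles in the space formed by the graph and its edge-ends, and its bases by the topological spanning trees.

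We give a short and direct proof of this theorem, for graphs of any cardinality. Each arc that the proof requires is obtained by inverting one explicit real function, a weighted count of fundamental cuts.
\end{abstract}

\section{Introduction}

The cycles and the bonds of a finite graph are the circuits of two dual matroids. In an infinite graph $G$ the finite bonds still define a matroid, and in the theory of~\cite{Axioms} this matroid still has a dual. The circuits of the dual may be infinite. Bruhn and Diestel~\cite{BD} identified them as the edge sets of the circles in a space $\GG$, which consists of $G$ and its edge-ends. They also showed that the bases of the dual are the edge sets of the topological spanning trees of~$G$.

The difficulty in this theorem is to produce arcs. A base is given only as a minimal set of edges meeting all the finite bonds. Its closure has to be shown to be path-connected, although it need not contain any finite path between two given vertices.

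The proof in~\cite{BD}, which adapts arguments of Diestel and K\"uhn~\cite{DK}, gets there through the general statement that closed connected subspaces of $\GG$ are path-connected. This rests on two lemmas quoted from Schulz~\cite{Schulz}: one extracts a limit path from a sequence of arcs, and the other shortens a path to an arc. Topological spanning trees are then built by deleting edges one at a time, and characterized in three ways. The proof is carried out for countable graphs, and the reader is referred to a quotient construction in~\cite{Schulz} for the others. In related settings, arcs and closed curves have been obtained from the theory of locally connected metric continua~\cite{Survey,TV}, or as limits of closed walks in finite minors~\cite{Carmesin}.

Our aim is to show that none of this is needed. In a spanning tree of a finite graph, the path from $x$ to $y$ consists of the edges whose fundamental cuts separate $x$ from~$y$. The position of a point on this path is the number of those cuts that it has crossed. For an infinite base we count the same cuts, but with positive weights that add up to~1. The count is a continuous real function, and the desired arc is its inverse. This one construction yields both the trees and the circles, and it does not depend on the cardinality of~$G$.

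The closest earlier idea that we know of is due to Bowler, Carmesin and Christian~\cite{BCC}. In their work on graph-like spaces they build `pseudo-lines' from linearly ordered sets of edges, and show that these are arcs when the set is countable. Summable weights were used by Georgakopoulos~\cite{Geo} to metrize the Hausdorff quotient of $\GG$ for countable~$G$. From~\cite{BD} we keep the plan of starting from the dual matroid and comparing its circuits with the circles. Our auxiliary lemmas are known facts or variants of such facts, and are credited where they occur. What appears to be new is the construction of the arc in Lemma~\ref{arc}, and the short route to the theorem that it opens.

Section~\ref{sec:matroids} lists the three general facts about matroids that we use. In Section~\ref{sec:cycle} we define $\GG$ and state the theorem. Section~\ref{sec:proof} contains the proof, including everything we need about the topology of~$\GG$.

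\section{Matroids}\label{sec:matroids}

We write $F+e$ for $F\cup\{e\}$ and $F-e$ for $F\sm\{e\}$. Following~\cite{Axioms}, a \emph{matroid} on a set $E$ is given by a non-empty collection of \emph{independent} subsets of~$E$, closed under taking subsets, with two further properties:
\begin{itemize}
\item if $I$ and $I'$ are independent, and $I'$ is maximal but $I$ is not, then $I+e$ is independent for some $e\in I'\sm I$;
\item every independent subset of a set $X\sub E$ extends to a maximal independent subset of~$X$.
\end{itemize}
Its \emph{bases} are the maximal independent sets, and its \emph{circuits} are the minimal dependent sets. The following holds for every matroid~$M$; see \cite[Section~3]{Axioms}.
\begin{itemize}
\item[(M1)] The complements of the bases of $M$ are the bases of a matroid $M^*$, the \emph{dual} of~$M$.
\item[(M2)] Every dependent set of $M$ contains a circuit of $M$.
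\item[(M3)] If $K$ is a circuit of $M$ and $D$ is a circuit of $M^*$, then $|K\cap D|\ne1$.
\end{itemize}

\section{The cycle matroid}\label{sec:cycle}

Let $G=(V,E)$ be a connected graph, with loops and parallel edges allowed. The \emph{cut} $\partial U$ of a set $U\sub V$ consists of the edges between its two \emph{sides} $U$ and $V\sm U$. Since $G$ is connected, a cut determines its sides, and it is empty only if one of them is. The minimal non-empty cuts are the \emph{bonds}. The finite bonds are the circuits of the \emph{finite-bond matroid}~$\mfb(G)$, in which a set is independent if it contains no finite bond.%
\footnote{This is a matroid of linear independence. The finite cuts form a subspace of the $\mathbb F_2$-vector space of finite edge sets, and the edges are represented by their images in the quotient.}

A \emph{ray} is a one-way infinite path, and its subrays are its \emph{tails}. Two rays belong to the same \emph{edge-end} if, for every finite $F\sub E$, they have tails in the same component of $G-F$. We refer to vertices and edge-ends jointly as \emph{nodes}.

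Regard $G$ as a 1-complex, in which every edge $e$ is a copy of $[0,1]$ with set $\mathring e$ of \emph{inner points}. The points of $\GG$ are the nodes and the inner points of edges. Given a finite set $Z$ of inner points, take any component of the 1-complex with $Z$ removed, and add the edge-ends that have a ray in it. The sets so obtained are the \emph{basic open sets} of $\GG$ \emph{defined by}~$Z$; they partition $\GG\sm Z$. Note that every edge is a path in~$\GG$, and that $\mathring e$ is an open subspace with the topology of $(0,1)$. The space $\GG$ may fail to be Hausdorff.

\emph{Arcs} and \emph{circles} are subspaces of $\GG$ homeomorphic to $[0,1]$ and to~$S^1$, respectively. The \emph{edge set} $E(X)$ of a subspace $X$ consists of the edges $e$ with $\mathring e\sub X$. The closures of subgraphs of $G$ are the \emph{standard subspaces}. A \emph{topological spanning tree} is a path-connected standard subspace that contains all the vertices and no circle.

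\begin{theorem}[Bruhn and Diestel~\cite{BD}]\label{main}
For every connected graph $G$ there is a matroid $\mc(G)$ on $E(G)$ such that
\begin{enumerate}[\rm (i)]
\item its circuits are precisely the edge sets of the circles in $\GG$;
\item its bases are precisely the edge sets of the topological spanning trees of~$G$;
\item it is dual to $\mfb(G)$.
\end{enumerate}
\end{theorem}

\noindent
This is the \emph{cycle matroid} of~$G$.

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Say that a node \emph{lives in} a set $U\sub V$ if it is a vertex in $U$ or an edge-end whose rays have tails in~$U$. Every node lives in exactly one side of any given finite cut. The cut \emph{separates} two nodes if they live in different sides.

When $\partial U$ is finite, define $\varphi_U\colon\GG\to[0,1]$ to be 1 at the nodes that live in~$U$, to be 0 at all other nodes, and to be linear along every edge. \emph{This function is continuous.} Indeed, for $0<t<1$ the set $Z=\varphi_U^{-1}(t)$ is a finite set of inner points, and on each basic open set defined by $Z$ we have either $\varphi_U<t$ throughout or $\varphi_U>t$ throughout.

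Call two points \emph{indistinguishable}, and write $p\sim q$, if they lie in the same open sets. Then:
\claim{sep}{Two nodes that are separated by no finite cut are indistinguishable. Any other two distinct points have disjoint neighbourhoods.}
For in the first case the two nodes live in the same component of $G-F$ for every finite $F\sub E$, and so lie in the same basic open sets. Nodes separated by a finite cut $\partial U$ are told apart by~$\varphi_U$. An inner point $p$ is cut off from any other given point by a set $Z$ of two points close to~$p$.

\medbreak

We begin with three lemmas that do not involve matroids. The first is due to Schulz~\cite{Schulz}; the proof below follows the pattern of K\"onig's infinity lemma.

\begin{lemma}\label{compact}
The space $\GG$ is compact.
\end{lemma}

\begin{proof}
Consider a cover of $\GG$ by basic open sets. For each member~$O$, let $F_O$ be the finite set of edges that meet the set $Z$ defining it. A connected subgraph with a vertex in $O$ and no edge in $F_O$ lies in~$O$, and so do the edge-ends of its rays.

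Fix a rooted ordinary spanning tree $R$ of~$G$, and let $R_v$ be its subtree on $v$ and the descendants of~$v$. Call $v$ \emph{bad} if no finitely many members of the cover contain all the vertices of~$R_v$. Every bad vertex $v$ has a bad child, because a member $O\ni v$ contains $R_w$ for all but finitely many children $w$ of~$v$. So if the root is bad, there is a ray $v_0v_1\dots$ of bad vertices, each a child of its predecessor. Let $O$ be a member containing its edge-end. For large $i$ we have $v_i\in O$, and $R_{v_i}$ has no edge in~$F_O$. Thus $R_{v_i}\sub O$, a contradiction.

Hence finitely many members $O_1,\dots,O_n$ cover~$V$. These cover all of $\GG$ except possibly parts of the finitely many edges in $F_{O_1}\cup\dots\cup F_{O_n}$, and each of these edges is compact.
\end{proof}

The next lemma is what allows us to treat uncountable graphs directly. It is a variant of the fact that an edge lies in only finitely many bonds of any given finite size, for which see Thomassen and Woess~\cite{TW}.

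\begin{lemma}\label{countable}
Only countably many finite bonds separate two given nodes.
\end{lemma}

\begin{proof}
For every finite $F\sub E$ such that $G-F$ is connected, fix a countable connected subgraph $Q_F$ of $G-F$ that contains, for each of the two nodes, either that node or one of its rays. Let $D$ be a finite bond separating the nodes. If $F\subsetneq D$, then $G-F$ is connected, and $Q_F$ has an edge in $D\sm F$. So $D$ can be reached from $F=\es$ in finitely many steps, each adding to the current set $F$ an edge of~$Q_F$. There are only countably many such sequences of steps.
\end{proof}

In the following lemma, (i) is from~\cite{Schulz}, (ii) is a form of the `jumping arc' lemma~\cite{Survey}, and (iii) is from~\cite{BD}.

\begin{lemma}\label{circles}
Let $C$ be a circle.
\begin{enumerate}[\rm (i)]
\item The inner points of the edges in $E(C)$ are dense in $C$; thus $E(C)\ne\es$.
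\item No finite cut has exactly one edge in $E(C)$.
\item Every circle $C'$ with $E(C')\sub E(C)$ satisfies $E(C')=E(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi$ be the quotient map that identifies indistinguishable points. By~\eqref{sep} its image is a Hausdorff space, and it identifies no inner point with another point. It is injective on every circle, and hence maps it homeomorphically onto a closed set.

For any edge $e$, the set $C\cap\mathring e=\pi^{-1}(\pi(C))\cap\mathring e$ is therefore closed in~$\mathring e$. As it is open in~$C$, it is a union of copies of $(0,1)$, and so it is also open in~$\mathring e$. Hence $e\in E(C)$ as soon as $C$ meets~$\mathring e$.

(i) Any two nodes on $C$ are separated by some finite cut $\partial U$, by~\eqref{sep}. On every arc of $C$ between them, $\varphi_U$ takes the value~$1/2$. So no arc of $C$ consists of nodes only.

(ii) Suppose $\partial U$ is finite and meets $E(C)$ just in~$e$. Deleting the midpoint of $e$ from $C$ leaves a connected set on which $\varphi_U$ takes values below and above~$1/2$, but not~$1/2$. This is impossible.

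(iii) As $\pi(C)$ is closed, (i) applied to $C'$ gives $\pi(C')\sub\pi(C)$. No proper subspace of $S^1$ is homeomorphic to~$S^1$, so $\pi(C')=\pi(C)$. Hence $C$ and $C'$ contain the same inner points.
\end{proof}

For $F\sub E$ let $T_F$ consist of all the nodes and the inner points of the edges in~$F$. This is the closure of the subgraph $(V,F)$, and every standard subspace containing $V$ has this form.

From now on let $M:=\mfb^*(G)$, which exists by~(M1). A set $F$ of edges contains a base of $M$ if and only if $E\sm F$ is independent in $\mfb(G)$, that is, if and only if $F$ meets every non-empty finite cut. Given a base $B$ of~$M$, its minimality thus provides for every $f\in B$ a finite bond $D_f$ with
\[
D_f\cap B=\{f\},
\]
the \emph{fundamental cut} of~$f$. Given also a node $x$, let $U_f$ be the side of $D_f$ in which $x$ does not live, and put $\varphi_f:=\varphi_{U_f}$. Note that $\varphi_f$ is constant on every edge of $B-f$.

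These cuts behave like those of a finite tree, by the usual uncrossing arguments:

\begin{lemma}\label{cuts}
Let $B$ be a base of $M$ and $x$ a node.
\begin{enumerate}[\rm (i)]
\item Any two of the sets $U_f$ are disjoint, or one contains the other.
\item If $p,q\in T_B$ satisfy $\varphi_f(p)=\varphi_f(q)$ for all $f\in B$, then $p\sim q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $f,g\in B$ be distinct. Let $W$ be the side of $D_f$ that avoids the endvertices of~$g$, and $W'$ the side of $D_g$ that avoids those of~$f$. The cut $\partial(W\cap W')$ lies in $D_f\cup D_g$ and contains neither $f$ nor~$g$. So it is finite and misses~$B$, and hence is empty. Thus $W\cap W'=\es$. In particular, $x$ does not live in both sets, and we may assume that $W=U_f$. Then $U_f$ is disjoint from $U_g$ or from its complement.

(ii) If $p\in\mathring f$ with $f\in B$, then no other point of $T_B$ has the same value under~$\varphi_f$. So we may assume that $p$ and $q$ are nodes. If $p\not\sim q$, choose a finite cut $\partial U$ that separates them and has as few edges in $B$ as possible. It contains some $f\in B$. Since $D_f$ does not separate $p$ from~$q$, the cut $\partial(U\mathbin\triangle U_f)=\partial U\mathbin\triangle D_f$ does. But this cut has fewer edges in~$B$.
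\end{proof}

We come to the construction of the arcs.

\begin{lemma}\label{arc}
Let $B$ be a base of $M$, and let $x\not\sim y$ be nodes. Then $T_B$ contains an $x$--$y$ arc with edge set
\[
P:=\{\,f\in B : D_f\text{ separates $x$ from $y$}\,\}.
\]
\end{lemma}

\begin{proof}
Define the $U_f$ and $\varphi_f$ with respect to~$x$. Thus $f\in P$ if and only if $y$ lives in~$U_f$. The set $P$ is non-empty by Lemma~\ref{cuts}\,(ii), and countable by Lemma~\ref{countable}. Choose weights $w_f>0$ for $f\in P$ with sum~1, and put
\[
h:=\sum_{f\in P}w_f\,\varphi_f\,,\qquad
A:=\{\,p\in T_B : \varphi_g(p)=0\text{ for all }g\in B\sm P\,\}.
\]
The function $h\colon\GG\to[0,1]$ is continuous, since the series converges uniformly. The set $A$ is closed, and hence compact by Lemma~\ref{compact}. It contains $x$ and~$y$, with $h(x)=0$ and $h(y)=1$.

We show first that $h$ is as close to injective on $A$ as it can be:
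\claim{inj}{If $p,q\in A$ and $h(p)=h(q)$, then $p\sim q$.}
If not, then by Lemma~\ref{cuts}\,(ii) the two sums differ in some term. As their values agree, there are distinct $f,g\in P$ with
\[
\varphi_f(p)<\varphi_f(q)\qquad\text{and}\qquad\varphi_g(p)>\varphi_g(q).
\]
Since $y$ lives in both $U_f$ and $U_g$, Lemma~\ref{cuts}\,(i) and symmetry allow us to assume that $U_g\sub U_f$. But $\varphi_g(p)>0$ and $\varphi_f(p)<1$, so $p$ cannot be a node. Hence $p$ lies on an edge of $B$ with one endvertex in $U_g$ and one outside~$U_f$. This edge belongs to both $D_f$ and~$D_g$, which contradicts $f\ne g$.

Next we show the following:
\claim{onto}{The set $A$ contains every edge of $P$, and $h(A)=[0,1]$.}
Let $f\in P$, and suppose that $\varphi_g$ is non-zero on $f$ for some $g\in B\sm P$. Then both endvertices of $f$ lie in~$U_g$. Exactly one of them lies in~$U_f$, so $U_f\sub U_g$ by Lemma~\ref{cuts}\,(i). But then $y$ lives in $U_g$, although $g\notin P$. Thus $A$ contains~$f$.

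On $f$, the only non-constant term of $h$ is $w_f\varphi_f$. Hence $h(\mathring f)$ is an interval of length~$w_f$. By~\eqref{inj} these intervals are disjoint, and their lengths add up to~1. So the compact set $h(A)$ is dense in $[0,1]$, which proves~\eqref{onto}.

Now choose for every $t\in[0,1]$ a point $\alpha(t)\in A$ with $h(\alpha(t))=t$, taking $\alpha(0)=x$ and $\alpha(1)=y$. Every closed set $Y\sub\GG$ is a union of $\sim$-classes, so \eqref{inj} gives
\[
\alpha^{-1}(Y)=h(Y\cap A).
\]
This set is compact, and hence closed. Thus $\alpha$ is continuous, and since $h$ inverts it, its image is an $x$--$y$ arc. By \eqref{inj} and~\eqref{onto} this arc contains the inner points of all the edges in~$P$. By definition of $A$ it contains no other inner points.
\end{proof}

\begin{corollary}\label{fundamental}
If $B$ is a base of $M$ and $e\in E\sm B$, then $T_{B+e}$ contains a circle with edge set $\{\,f\in B: e\in D_f\,\}+e$.
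\end{corollary}

\begin{proof}
Let $x$ and $y$ be the endvertices of~$e$; a cut separates them if and only if it contains~$e$. If $x\not\sim y$, follow the arc of Lemma~\ref{arc} from $x$ to $y$ and return along~$e$. If $x\sim y$, then no $D_f$ contains~$e$. In this case we just traverse $e$ from~$x$, but end at $x$ instead of~$y$, which does not affect continuity. Either way we obtain a continuous injection $S^1\to T_{B+e}$ whose image has the required edge set. No two points of this image are indistinguishable, so by~\eqref{sep} it is Hausdorff, and hence a circle.
\end{proof}

The theorem now follows quickly. Here it is once more.

\begin{restated}
For every connected graph $G$ there is a matroid $\mc(G)$ on $E(G)$ such that
\begin{enumerate}[\rm (i)]
\item its circuits are precisely the edge sets of the circles in $\GG$;
\item its bases are precisely the edge sets of the topological spanning trees of~$G$;
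\item it is dual to $\mfb(G)$.
\end{enumerate}
\end{restated}

\begin{proof}
We take $\mc(G):=M$, so that (iii) holds. Observe that
\claim{dep}{the edge set of every circle $C$ is dependent in $M$.}
Indeed, if $E(C)$ lay in a base, then the fundamental cut of any $f\in E(C)$ would meet $E(C)$ just in~$f$. This is ruled out by Lemma~\ref{circles}\,(i) and~(ii).

(i) Let $K$ be a circuit of~$M$. Pick $e\in K$, and extend $K-e$ to a base~$B$; then $e\notin B$. For every $f\in B$ we have $K\cap D_f\sub\{e,f\}$, so by~(M3) we have $f\in K$ if and only if $e\in D_f$. Thus $K$ is the edge set of the circle from Corollary~\ref{fundamental}.

Conversely, let $C$ be a circle. By \eqref{dep} and~(M2), its edge set contains a circuit. That circuit is the edge set of a circle, as we have just seen, and so it equals $E(C)$ by Lemma~\ref{circles}\,(iii).

(ii) Let $B$ be a base of~$M$. By~\eqref{dep} there is no circle in~$T_B$. Any two nodes $x,y$ are joined by a path in~$T_B$: by Lemma~\ref{arc} if $x\not\sim y$, and otherwise because every map $[0,1]\to\{x,y\}$ is continuous. Every inner point in $T_B$ is joined to a node along its edge. So $T_B$ is a topological spanning tree with edge set~$B$.

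Conversely, let $T_F$ be a topological spanning tree. If $F$ missed a non-empty finite cut $\partial U$, then $\varphi_U$ would map the connected space $T_F$ onto $\{0,1\}$. So $F$ meets all such cuts, and therefore contains a base~$B$. By Corollary~\ref{fundamental}, any edge in $F\sm B$ would give rise to a circle in~$T_F$. Hence $F=B$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{BCC}
N.~Bowler, J.~Carmesin and R.~Christian, \emph{Infinite graphic matroids}, Combinatorica \textbf{38} (2018), 305--339; arXiv:1309.3735.

\bibitem{BD}
H.~Bruhn and R.~Diestel, \emph{Infinite matroids in graphs}, Discrete Math.\ \textbf{311} (2011), 1461--1471; arXiv:1011.4749.

\bibitem{Axioms}
H.~Bruhn, R.~Diestel, M.~Kriesell, R.~Pendavingh and P.~Wollan, \emph{Axioms for infinite matroids}, Adv.\ Math.\ \textbf{239} (2013), 18--46; arXiv:1003.3919.

\bibitem{Carmesin}
J.~Carmesin, \emph{Topological cycle matroids of infinite graphs}, European J.\ Combin.\ \textbf{60} (2017), 135--150; arXiv:1412.0830.

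\bibitem{Survey}
R.~Diestel, \emph{Locally finite graphs with ends: a topological approach}, arXiv:0912.4213.

\bibitem{DK}
R.~Diestel and D.~K\"uhn, \emph{Topological paths, cycles and spanning trees in infinite graphs}, European J.\ Combin.\ \textbf{25} (2004), 835--862.

\bibitem{Geo}
A.~Georgakopoulos, \emph{Graph topologies induced by edge lengths}, Discrete Math.\ \textbf{311} (2011), 1523--1542; arXiv:0903.1744.

\bibitem{Schulz}
M.~Schulz, \emph{Der Zyklenraum nicht lokal-endlicher Graphen}, Diplomarbeit, Universit\"at Hamburg, 2005.

\bibitem{TV}
C.~Thomassen and A.~Vella, \emph{Graph-like continua, augmenting arcs, and Menger's theorem}, Combinatorica \textbf{28} (2008), 595--623.

\bibitem{TW}
C.~Thomassen and W.~Woess, \emph{Vertex-transitive graphs and accessibility}, J.~Combin.\ Theory Ser.~B \textbf{58} (1993), 248--268.

\end{thebibliography}

\end{document}
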